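\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\D}{\mathcal D}
\newcommand{\OO}{\mathcal O}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fV}{\mathfrak V}
\newcommand{\fP}{\mathfrak P}
\newcommand{\fS}{\mathfrak S}
\newcommand{\fN}{\mathfrak N}
\newcommand{\fC}{\mathfrak C}
\newcommand{\fQ}{\mathfrak Q}
\newcommand{\Pic}{\mathfrak{Pic}}
\newcommand{\A}{\mathsf A}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
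\newcommand{\Ev}{\mathrm{Ev}}
\newcommand{\gl}{\mathrm{gl}}
\newcommand{\Exp}{\mathrm{Exp}}
\newcommand{\DR}{\mathrm{DR}}
\newcommand{\ops}{\overline\psi}
\newcommand{\wt}{\widetilde}
\newcommand{\Dl}{\Delta^{\log}}
\newcommand{\bm}{\mathbf m}

\begin{document}
\begin{center}
\Large Twisted logarithmic orbifold Gromov--Witten invariants
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $\Y$ be a simple normal crossings divisor in a compact orbifold $\X$. We twist the logarithmic Gromov--Witten invariants of $(\X,\Y)$ by characteristic classes of index bundles, by kappa classes, and by nodal classes which may depend on the contact order at the node. We compute the twisted potential in all genera from untwisted invariants. Tonita's twisting theorems are the case $\Y=\emptyset$. In general the diagonal in his formulas must be replaced by a logarithmic diagonal. For smooth $\Y$ the ordinary diagonal suffices, once the divergent sums over contact orders are evaluated by a canonical rule. For a divisor with two components this fails, already in genus $0$.
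\end{abstract}
\tableofcontents

\section{Introduction and statement of results}

Coates and Givental \cite{CG} computed the effect on Gromov--Witten invariants of a multiplicative characteristic class of an index bundle, and Tseng \cite{Ts} did the same for orbifolds. Tonita \cite{To}, building on \cite{Co}, added kappa classes and classes supported at the nodes. He showed that the three kinds of twisting act by a loop group element, a translation and a change of polarization. We extend his three theorems, in all genera, to an orbifold with a simple normal crossings divisor.

The obstacle is the second order operator in these formulas, which cuts a node and inserts the diagonal. For a pair, a node has a contact order, and the diagonal has infinitely many terms. For a smooth divisor in a manifold, Fan, Wu and You \cite{FWY1,FWY2} constructed invariants with negative contact orders and a Givental formalism in genus $0$, but their theory has no loop axiom. F.~You \cite{Y} found a substitute for one loop using root stacks, and relative Virasoro operators are studied in \cite{GWY}. Gluing for normal crossings divisors is the subject of \cite{ACGS,HS,HHS}. We know of no all-genus twisting formula for pairs in either setting.

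Let $\X$ be a connected smooth proper Deligne--Mumford stack over $\mathbb C$ with projective coarse space, and let $\Y=\Y_1+\dots+\Y_k$ be a simple normal crossings divisor. A \emph{sector} is a pair $\nu=(\mu,m)$. Here $\X_\mu$ is a component of the inertia stack, of order $r$, and $m\in\Z^k$ is such that $m^j/r$ is congruent modulo $1$ to the age of $\OO(\Y_j)$ on $\X_\mu$. The contact order is $m/r$. Let $\X_\nu\subset\X_\mu$ be the smooth substack of points lying on all $\Y_j$ with $m^j\ne0$. The involution $\iota$ identifies it with $\X_{\nu^I}$, where $\nu^I=(\mu^I,-m)$.

We call $\nu$ \emph{admissible} if $m$ has at most one negative entry. This covers all sectors of logarithmic Gromov--Witten theory \cite{GS,Ch,AC}, and every sector when $k\le1$. Let $t=(t_\nu)$, with $t_\nu\in H^*(\X_\nu)[[z]]$, range over the admissible sectors. The moduli spaces $M=M_{g,n,d}$ and their virtual classes $[M]$ are recalled in Section~2. They give potentials $\mathcal F^g(t)$ and $\D(t)=\exp\sum\hbar^{g-1}\mathcal F^g(t)$.

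A \emph{kernel} is a family $V_\nu(z,w)\in H^{even}(\X_\mu)[[z,w]]$, indexed by all sectors, with $V_{\nu^I}(w,z)=\iota^*V_\nu(z,w)$. At two markings with sectors $\nu,\nu^I$ we can insert the class $V_\nu(\ops_+,\ops_-)$ together with the diagonal $\Delta_\nu$ of $\X_\nu$. We can also use the \emph{logarithmic diagonal} $\Dl_\nu$, a lift of $\Delta_\nu$ to a toric blow-up of the evaluation space (Definition~\ref{logdiag}). Put
\begin{equation}\label{ext}
\D(t\mid V)=\sum_{g,n,d,p}\frac{\hbar^{g-1+p}Q^d}{n!\,2^p\,p!}\sum_{\nu_1,\dots,\nu_p}
\big\langle t,\dots,t,V_{\nu_1}\Dl_{\nu_1},\dots,V_{\nu_p}\Dl_{\nu_p}\big\rangle^\bullet_{g,n+2p,d},
\end{equation}
where $\bullet$ allows disconnected curves. The sums over sectors will turn out to be finite. For $\Y=\emptyset$ this is $\exp(\frac\hbar2\partial_V)\D$, where $\partial_V$ is the second order operator with symbol $\sum V_\nu\Delta_\nu$.

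We twist by classes of the form
\begin{equation}\label{theta}
\Theta=\exp\Big(\sum_i ev_i^*a(\ops_i)+\kappa(b)+\delta(c)\Big).
\end{equation}
Here $a_\nu\in H^{even}(\X_\nu)[[z]]$, $b\in H^{even}(\X)[[z]]$, and $c$ is a kernel. All coefficients lie in the maximal ideal of a ring of formal parameters. We have $\kappa(b)=\pi_*ev_{n+1}^*b(\ops_{n+1})$, where $\pi$ is the universal curve. The class $\delta(c)$ is the boundary divisor of the coarse curve, decorated by $c_\nu(\ops_+,\ops_-)$ at a node of sector $\nu$. The classes \eqref{theta} include all products of multiplicative characteristic classes of the following bundles (Remark~\ref{dict}):
\begin{itemize}
\item type $\mathcal A$: $\pi_*ev^*_{n+1}E$, with $E\in K^0(\X)$;
\item type $\mathcal B$: $\pi_*(f(L_{n+1}^{-1})-f(1))$, with $f$ a polynomial over $K^0(\X)$;
\item type $\mathcal C$: $\pi_*(ev_{n+1}^*F\otimes\OO_{\mathcal Z_\nu})$, with $F\in K^0(\X)$ and $\mathcal Z_\nu$ the locus of nodes having a branch of sector $\nu$.
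\end{itemize}
Let $\D_\Theta$ be the potential with $\Theta$ inserted in every correlator.

For $\gamma\in H^{even}(\X)$ define a first order operator on functions of $(t,V)$:
\begin{align*}
\mathsf L_\gamma&=\nabla_{(\dot t,\dot V)}-\frac{\langle\gamma,t,t\rangle_{0,3,0}}{2\hbar}-\langle\gamma\rangle_{1,1,0}-\frac12\sum_\nu\langle\gamma,V_\nu\Dl_\nu\rangle_{0,3,0},\\
\dot t&=\gamma\big(\mathbf 1-[t/z]_+-t(0)V(z,0)\big),\\
\dot V&=-\gamma\big([V/z]_++[V/w]_++V(z,0)V(0,w)\big).
\end{align*}
Here $\nabla$ is the directional derivative, $[\ ]_+$ discards negative powers, $\mathbf 1$ is the unit of the trivial sector, and products are taken sector by sector. On $V=0$ the operator restricts to Givental's quantization of $\gamma/z$, up to an additive constant. We denote this restriction by $\widehat\gamma$.

\begin{theorem}\label{main}
For every pair $(\X,\Y)$ and every twisting \eqref{theta},
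\[
\D_\Theta(t)=K\cdot\big(e^{\mathsf L_\gamma}\D\big)\big(e^{a}t+T\mid V\big),
\]
where
\[
\gamma=b(0),\qquad T=z\big(1-e^{-[b/z]_+}\big),\qquad V=\frac{1-e^{-(z+w)c}}{z+w},\qquad K=e^{-\mathcal F^1(T)|_{Q=0}} .
\]
\end{theorem}

One would like to have the same formula with the ordinary diagonal. The sums over contact orders are then infinite. Call a formal series $\sum_{\bm\in\Z^p}P_\bm\xi^\bm$ \emph{null} if some nonzero Laurent polynomial annihilates it. Null series form a vector space which contains no nonzero Laurent polynomial. So if a series is a Laurent polynomial plus a null series, that polynomial is unique, and we call it the \emph{finite part}. For example, $\sum_{m\neq0}\xi^m$ has finite part $-1$. This is the summation rule familiar from Brion's formula for lattice points \cite{Br}.

\begin{theorem}\label{smooth}
Let $\Y$ be smooth, that is, $k=1$. Fix $g,d$, insertions $\alpha_1,\dots,\alpha_n$ in given sectors, classes $\beta_e\in H^{even}(\X_{\mu_e})[z,w]$ for $1\le e\le p$, and a cohomology class $\Omega$ on the moduli space of underlying stable maps. Then
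\[
\sum_{\bm}\xi^\bm\big\langle\alpha_1,\dots,\alpha_n,\beta_1\Delta_{(\mu_1,m_1)},\dots,\beta_p\Delta_{(\mu_p,m_p)};\Omega\big\rangle^\bullet_{g,n+2p,d}
\]
has a finite part, which is the same series with $\Dl$ in place of $\Delta$. Consequently
\begin{equation}\label{verbatim}
\D_\Theta(t)=K\cdot\Big(e^{\frac\hbar2\partial_V}e^{\widehat\gamma}\,\D\Big)\big(e^at+T\big),
\end{equation}
with the sums over contact orders evaluated by their finite parts.
\end{theorem}

To read \eqref{verbatim}, expand $V_{(\mu,m)}=\sum_\beta V_\beta(m)\beta$ in a basis independent of $m$. In $\partial_V^p$, replace the correlators of $\beta_1,\dots,\beta_p$ by the coefficients of their finite part, multiply by $\prod V_{\beta_e}(m_e)$, and add. If $V$ does not depend on $m$, as for types $\mathcal A$ and $\mathcal B$, this amounts to setting $\xi=1$ in the finite part.

The smoothness hypothesis cannot be dropped.

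\begin{theorem}\label{false}
Let $\X=\PP^1\times\PP^1$ and let $\Y$ be the two rulings through a point. There are a twisting of type $\mathcal C$ and a genus $0$ invariant for which the right side of \eqref{verbatim} is a finite sum and differs from the left side.
\end{theorem}

\begin{remark}\label{dict}
For types $\mathcal A$ and $\mathcal B$, the data $(a,b,c)$ come from the Riemann--Roch computations of \cite[\S7]{Ts} and \cite[\S4]{To}. (As in \cite{Ts}, take $\X$ to be a quotient stack for this step.) Those computations take place on a family over a smooth base, before any virtual class enters. They are therefore identities of cohomology classes, and pull back to $M$.

For type $\mathcal A$ with $\mathcal A=\exp\sum s_ich_i$, let $E^{(j)}_\mu$ be the eigenbundles on $\X_\mu$, and put
\[
A_l|_{\X_\mu}=\sum_{j=0}^{r-1}B_l(j/r)\,ch(E^{(j)}_\mu),\qquad
R(z)=\sum_{l\ge1}\sum_i s_i\frac{(A_l)_{i+1-l}}{l!}z^{l-1},
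\]
with $B_l$ the Bernoulli polynomials. Then
\[
a=-R,\qquad b=\sum_i s_ich_{i+1}(E)+zR|_\X,\qquad c=\frac{R(z)-R(-w)}{z+w}.
\]
For type $\mathcal B$, with $c_1(\mathbf L_z)=z$,
\[
a=c=0,\qquad b=z\log\mathcal B\Big(\frac{f(\mathbf L_z^{-1})-f(1)}{\mathbf L_z-1}\Big).
\]
For type $\mathcal C$, the bundle is the push-forward of $F^{(0)}_\mu$ along a base change of the normalized boundary divisor. Riemann--Roch for a divisor gives $a=b=0$ and
\[
e^{-(z+w)c}=\mathcal C\big(F^{(0)}_\mu\otimes(1-L_+L_-)\big),\qquad c_1(L_+L_-)=(z+w)/r,
\]
on the sectors $\nu,\nu^I$, with $c=0$ on the others.
\end{remark}

\begin{remark}
For $\Y=\emptyset$ we have $\Dl=\Delta$, and Theorem~\ref{main} is \eqref{verbatim} with finite sums. With the data above it gives Theorems 1.1--1.3 of \cite{To}, the first in its quantized form, up to the normalization of twisted sectors.
\end{remark}

\begin{remark}
The logarithmic diagonal of the trivial sector is that of Kato and Saito \cite{KS}. Insertions from blow-ups of evaluation spaces are used in \cite{MR}. Our Proposition~\ref{glue} is of the same kind as the gluing theorems of \cite{ACGS,HS,HHS}. We prove it because we need it for orbifolds, one contact order at a time, and in the presence of other logarithmic insertions.
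\end{remark}

Section 2 defines the invariants. Section 3 describes what happens when a node is cut, a marking is forgotten, or the contact orders vary. The theorems are proved in Section 4, and Section 5 gives applications. The appendix treats the polynomiality of the double ramification cycle.

\section{Logarithmic orbifold Gromov--Witten theory}

Chow groups have rational coefficients \cite{Kr,BS}, and cycles may be locally finite. Gysin maps and virtual pull-backs are functorial, and they commute with each other, with flat pull-back and with proper push-forward \cite{Ma}. Log schemes are fine and saturated (fs). A section $v$ of the characteristic monoid defines a line bundle $\OO(v)$ with a section $s_v$, that is, a map to $\A=[\mathbb A^1/\Gm]$. We also write $v$ for intersection with this pseudo-divisor.

Let $\fM$ be the stack of possibly disconnected twisted curves. As in \cite{Ts}, each marking $\Sigma_i$ is a $\mu_{r_i}$-gerbe with a section. Its cotangent line $L_i$ satisfies $\ops_i=r_ic_1(L_i)$. The stack $\fM$ is smooth with normal crossings boundary \cite{Ol}. We give $\fM$ and its universal curve the log structures of the boundary. The markings carry no log structure.

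Let $\gl:\fM'\to\fM$ glue two further markings $\pm$ of equal index $r$. Its normal bundle is $(L_+L_-)^{-1}$. It has degree $1/r$ over the stack of curves with a chosen branch at a node, and the boundary of the coarse curve has multiplicity $r$ there. So $r^2\gl_*$ is the Gysin map for coarse curves, and $\delta(c)=\frac12\sum_\nu r^2\gl_*c_\nu$.

Let $\fV$ classify log twisted curves $C\to S$ with $\phi\in\Gamma(C,\overline M_C)^k$. On a geometric fibre, $\phi$ consists of a \emph{height} $v_u\in\overline M_S^{\,k}$ for each vertex $u$ of the dual graph and a \emph{slope} $m_e\in\Z^k$ for each oriented edge $e$ from $u$ to $u'$, subject to
\begin{equation}\label{slope}
v_{u'}-v_u=m_e\ell_e ,
\end{equation}
where $\ell_e$ is the length of $e$. These data depend only on the graph and its lengths. So, as for untwisted curves \cite{AW}, $\fV$ is a log algebraic stack, log \'etale over $\fM$, with toric charts given by the cones of solutions of \eqref{slope}. In particular it is log smooth, and its log structure is generically trivial. We write $v_i$ for the height at the $i$th marking.

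Let $\fS$ be the stack of twisted curves with a map to $\A^k$. Given $m_1,\dots,m_n\in\Z^k$, let $\fP\subset\fV$ be cut out by $s_{v_i^j}=0$ for all $m_i^j<0$. Near $\Sigma_i$ we have $s_{\phi^j}=s_{v_i^j}$. Hence over $\fP$ the pairs
\begin{equation}\label{pair}
\Big(\OO(\phi^j)\big(\textstyle\sum_i m_i^j\Sigma_i\big),\ s_{\phi^j}\prod_i s_{\Sigma_i}^{m_i^j}\Big)
\end{equation}
have regular sections, and they define a map $\fP\to\fS$.

\begin{lemma}\label{finite}
The map $\fP\to\fS$ is finite.
\end{lemma}
\begin{proof}
Let $\fS_1\subset\fS$ be the closed substack where the sections remain regular after multiplication by $\prod_i s_{\Sigma_i}^{-m_i^j}$. This twist maps $\fS_1$ to $\fS$, and $\fP=\fS_1\times_\fS\fV$. So we may take all $m_i=0$. An fs fibre product is finite over the ordinary one, so we may also take $k=1$.

Let $(C,N,s)$ be a family in $\fS$ over $S$. We work \'etale locally on $S$. If $C$ has no orbifold points, write $N$ as a ratio of relatively very ample bundles. Then $(N,s)$ is the pull-back, by a stable map, of the zero section of $\PP(\OO(1,-1)\oplus\OO)$ over a product of two projective spaces. For a smooth projective pair, the stack of stable log maps is finite over that of the underlying stable maps \cite{Ch}. This settles the case.

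In general choose a line bundle on $C$ with faithful stabilizer actions, whose $l$th power has a section with zero scheme \'etale over $S$ and disjoint from nodes and markings. Extracting the $l$th root gives a $\mu_l$-cover $C'\to C$ by an ordinary nodal curve, \'etale at the nodes. The lifts of $(N,s)$ to $\fV$ are the $\mu_l$-invariant lifts of its pull-back to $C'$. They form an fs equalizer in a log scheme finite over $S$.
\end{proof}

The divisor gives a smooth map $\X\to\A^k$ with relative tangent bundle $\mathcal T=T_\X(-\log\Y)$. Let $\X_{g,n,d}$ be the stack of twisted stable maps of orbifold types $\mu_1,\dots,\mu_n$. For sectors $\nu_i=(\mu_i,m_i)$ put
\[
M=\X_{g,n,d}\times_\fS\fP .
\]
It is a proper Deligne--Mumford stack, with maps $ev_i:M\to\X_{\nu_i}$. The complex $R\pi_*f^*\mathcal T$ defines a virtual pull-back $\epsilon_0^!$ along $\X_{g,n,d}\to\fS$. Put
\begin{equation}\label{vir}
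[M]=r_1\cdots r_n\;\epsilon_0^!\Big(\prod_{m_i^j<0}v_i^j\cdot[\fV]\Big).
\end{equation}
For $k=0$ this is the weighted class of \cite{Ts}. For manifolds it is the logarithmic virtual class when all contact orders are nonnegative \cite{AW}, and it is the refined class of \cite{BNR} otherwise.

Next we introduce evaluation stacks, in the manner of \cite{ACGS}. Let $\Ev_\nu$ classify a point of $\X_\nu$, a line $L$, and vectors $y^j\in\OO(\Y_j)\otimes L^{m^j}$ for $m^j\ne0$. For $m^j=0$ let $y^j$ be the equation of $\Y_j$. The data $(y,L)$ define a map to $\mathsf B=\A^k\times B\Gm$. Let $\A_\mu$ be the component of $\mathrm{Hom}(B\mu_r,\A^k)$ which receives $\X_\mu$. Then $\X_\mu\to\A_\mu$ is smooth, with relative tangent bundle the invariant part $\mathcal T^{(0)}$, and $\Ev_\nu=\mathsf B\times_{\A_\mu}\X_\mu$.

Put $\Ev=\prod\Ev_{\nu_i}$, and let $\Ev^0$ be the locus where $y_i^j=0$ for all $m_i^j<0$. The pairs $(v_i,L_i)$ map $\fV$ to $\mathsf B^n$. Put
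\[
\fV^{ev}=\fV\times_{\mathsf B^n}\Ev,\qquad \fS^{ev}=\fS\times_{\prod\A_{\mu_i}}\textstyle\prod\X_{\mu_i}.
\]
The preimage of $\Ev^0$ in $\fV^{ev}$ is $\fP\times_\fS\fS^{ev}$. The complex $R\pi_*f^*\mathcal T(-\sum\Sigma_i)$ defines a virtual pull-back $\epsilon^!$ along $\X_{g,n,d}\to\fS^{ev}$.

\begin{definition}
Let $\wt\A\to\A^{kn}$ be given by a smooth projective subdivision of $\mathbb R_{\ge0}^{kn}$. Denote fs pull-backs to $\wt\A$ by a tilde, and their projections by $\varpi$. A \emph{logarithmic insertion} is a class $\alpha\in A_*(\varpi^{-1}\Ev^0)$. Since $\wt\Ev$ is smooth, we can form the refined product $\alpha\cdot[\wt\fV^{ev}]$ and set
\[
[M;\alpha]=r_1\cdots r_n\;\epsilon^!\varpi_*\big(\alpha\cdot[\wt\fV^{ev}]\big)\in A_*(M).
\]
\end{definition}

By the projection formula, this class does not change when $\alpha$ is pulled back to a finer subdivision. If $\alpha$ is pulled back from $\wt\A$, functoriality lets us replace $\wt\fV^{ev}$ and $\epsilon^!$ by $\wt\fV$ and $\epsilon_0^!$. In particular $[M;[\Ev^0]]=[M]$. In a correlator, a marking with no stated logarithmic insertion receives $[\Ev^0_\nu]$.

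For a sector $\nu$, let $\Delta_\nu$ be the pull-back to $\Ev^0_\nu\times\Ev^0_{\nu^I}$ of $(\mathrm{id},\iota):\X_\nu\to\X_\nu\times\X_{\nu^I}$. As a logarithmic insertion, it inserts the K\"unneth class of the diagonal.

Write $m=m^+-m^-$ for the decomposition into positive and negative parts, and consider
\begin{equation}\label{cone}
\A^k\times\A\to\A^{2k},\qquad (h,\ell)\mapsto(v_+,v_-)=(h+m^-\ell,\ h+m^+\ell).
\end{equation}
Its image cone $\{v_--v_+\in\mathbb R_{\ge0}m\}$ is smooth, and it belongs to a smooth projective subdivision. To obtain one, subdivide along all $v_+^j=v_-^j$, then at the ray $(m^-,m^+)$, and resolve. The lift $\A^{k+1}\to\wt\A$ is flat: it is a root stack over an open substack if $m\neq0$, and a projection onto an open substack if $m=0$.

Let $\mathsf G=\A^k\times B\Gm^2$, with coordinates $(h,L_+,L_-)$. Take for $\ell$ the line $(L_+L_-)^{-1}$ with its zero section. Then \eqref{cone} gives a map
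\[
\jmath:\mathsf G\to\wt\A\times B\Gm^2 .
\]
We have $\Delta_\nu=\mathsf G\times_{\A_\mu}\X_\mu$, where $h^j$ is given by $y^j_+$ if $m^j\ge0$ and by $y_-^j$ otherwise.

\begin{definition}\label{logdiag}
The map $\jmath$ lifts $\Delta_\nu$ to a finite map into the modification of $\Ev_\nu\times\Ev_{\nu^I}$. The \emph{logarithmic diagonal} $\Dl_\nu$ is the push-forward of the fundamental class along this lift.
\end{definition}

\begin{example}
Let $k=1$. The blow-up of $y_+=y_-=0$ serves for every $m$, and its exceptional divisor is $\min(v_+,v_-)$. Let $\Y_\mu\subset\X_\mu$ be the substack of points lying on $\Y$. Let $\Xi_\nu$ be the pull-back of the diagonal of $\Y_\mu$ to the exceptional divisor. Then
\begin{equation}\label{blow}
\varpi^*\Delta_\nu=\Dl_\nu+\Xi_\nu .
\end{equation}
For $m\ne0$ this is the total transform of a coordinate hyperplane, restricted over the diagonal. For $m=0$ it is the blow-up formula, since the diagonal meets the centre in a smooth divisor.
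\end{example}

\section{Technical prerequisites}

The stack $M\times_\fM\fM'$ is a disjoint union of pieces $M^\nu$, according to the orbifold type and the outgoing slope on the branch $+$. Let $M'$ be the moduli space with two further markings, of sectors $\nu$ and $\nu^I$.

\begin{proposition}\label{glue}
Cutting the node defines a map $M^\nu\to M'$. For every logarithmic insertion $\alpha$, it pushes $r^2\gl^![M;\alpha]|_{M^\nu}$ forward to $[M';\alpha\times\Dl_\nu]$.
\end{proposition}
\begin{proof}
Let $\wt\fV$ and $\wt\fV'$ be the modifications attached to $\alpha$ and to $\alpha\times\Dl_\nu$. Let $\fN$ be the part of $\wt\fV\times_\fM\fM'$ where the node has index $r$ and slope $m$. No component of $\wt\fV$ lies over the boundary, so $\gl^![\wt\fV]$ restricts to $[\fN]$.

The pull-back to $\fM'$ of the log structure of $\fM$ is generated by that of $\fM'$ and by the normal bundle with its zero section. So a log point of $\fN$ consists of a log point of $\wt\fV'$, a length $\ell$ with $v_--v_+=m\ell$ and $s_\ell=0$, and an isomorphism $\OO(\ell)\cong(L_+L_-)^{-1}$.

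Let $\mathfrak W$ be the fs fibre product of $\wt\fV'$ with the flat lift of \eqref{cone}. It classifies points of $\wt\fV'$ with a length $\ell$ such that $v_--v_+=m\ell$. It is finite and birational over the ordinary fibre product, so it pushes forward to the flat pull-back of $[\wt\fV']$. By the previous paragraph, $\fN$ is a $\Gm$-torsor over the Cartier divisor $s_\ell=0$ in $\mathfrak W$. This torsor and divisor are the base change of $\mathsf G\to\A^{k+1}\times B\Gm^2$. Hence $\jmath^![\wt\fV']$ is the push-forward of $[\fN]$.

The map from $\Delta_\nu$ to $\wt\A\times B\Gm^2$ factors in two ways. One is the smooth map to $\mathsf G$ followed by $\jmath$. The other is the lift of Definition~\ref{logdiag} followed by a smooth map. By functoriality, $\Dl_\nu\cdot[\wt\fV'^{\,ev}]$ is the push-forward of $[\fN^{ev}\times_{\A_\mu}\X_\mu]$, where $\fN^{ev}$ carries evaluations at the original markings.

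In coordinates $x_+x_-=s_\ell$ at the node, we have $s_\phi=s_{v_+}x_+^{m}=s_{v_-}x_-^{-m}$. So the pairs \eqref{pair} of the glued curve restrict to those of the cut curve with contacts $\pm m$. Their fibres at the two markings are identified as prescribed by $\mathsf G$. A lift to $\X$ of the glued map is thus a lift of the cut map whose two values are identified with one point of $\X_\mu$. In other words, the stack of glued stable maps is the base change of the stack of cut ones along
\[
(\fS^{ev}\times_\fM\fM')\times_{\A_\mu}\X_\mu\longrightarrow\fS'^{\,ev}.
\]
The ideal sequence of the node gives the triangle
\[
R\pi'_*f^*\mathcal T\big(-\textstyle\sum\Sigma_i-\Sigma_+-\Sigma_-\big)\to R\pi_*f^*\mathcal T\big(-\sum\Sigma_i\big)\to\mathcal T^{(0)},
\]
which is the usual compatibility of obstruction theories at a node \cite[\S5]{AGV}. Therefore smooth pull-back along $\X_\mu\to\A_\mu$, followed by $\epsilon'^{\,!}$, equals $\epsilon^!$. Multiply by $\alpha$ and apply these operators. The factor $r^2$ is the weight of the two new markings.
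\end{proof}

\begin{proposition}\label{forget}
Consider connected curves of a stable type $(g,n,d)$, with admissible sectors. Let $\pi:\mathcal U\to M$ be the universal curve, and let $M^+$ have one more marking, in the trivial sector. There is a finite map $M^+\to\mathcal U$ which pushes $[M^+]$ forward to $\pi^*[M]$.
\end{proposition}
\begin{proof}
Let $\fC$ be the universal curve over $\fV$. Add the divisors $\Sigma_i$ to its log structure, with generators $\ell_i$. A point of $\fC$ defines an $(n+1)$-pointed curve, by inserting a sphere when the point is special. This is the usual \'etale map from the universal curve over $\fM$ to the stack of $(n+1)$-pointed curves.

There is exactly one way to give the sphere a height for which \eqref{pair} has degree $0$ on it. At a node we interpolate linearly. At $\Sigma_i$ the height is $v_i'=v_i+m_i\ell_i$. Let $\fC^\dagger$ be the subfunctor of $\fC$ on which all $v_i'$ are nonnegative. It is strict and \'etale over the $(n+1)$-pointed stack $\fV$.

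Let $\fP^\dagger\subset\fC^\dagger$ be cut out by the sections of those entries of $v_i'$ for which $m_i$ is negative. Stable maps with one more untwisted marking form the universal curve over $\X_{g,n,d}$, so $M^+=M\times_\fP\fP^\dagger$. Inserting the sphere does not change $R\pi_*f^*\mathcal T$. So it suffices to compare the classes in parentheses in \eqref{vir}.

For each marking with a negative entry, keep only that entry in the notation. Let $\mathfrak E$ be the total space over $\fC$ of $\bigoplus\OO(v_i')$, with coordinates $y_i'$. Let $\mathfrak H\subset\mathfrak E$ be given by the equations
\[
s_{v_i}=s_{\ell_i}^{|m_i|}\,y_i' .
\]
Then $\mathfrak H$ is an ordinary fibre product whose fs version is $\fC^\dagger$, so $\fC^\dagger\to\mathfrak H$ is finite.

The loci $s_{v_i}=s_{\ell_i}=0$ in $\fC$ are pairwise disjoint and have codimension $2$. Away from them $\mathfrak H\to\fC$ is an open immersion. Over them the fibres are lines, because each marking contributes only one equation. Thus $\mathfrak H$ has the expected dimension and $\fC^\dagger\to\mathfrak H$ is birational.

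It follows that $\prod v_i'\cdot[\fC^\dagger]$ pushes forward to the refined intersection, in $\mathfrak E$, of the equations of $\mathfrak H$ and the equations $y_i'=0$. Imposing $y_i'=0$ first gives $\prod v_i\cdot[\fC]$, supported on $\fC\times_\fV\fP$. This is the flat pull-back of $\prod v_i\cdot[\fV]$.
\end{proof}

For the rest of the section $k=1$. A log stratum $\fV_\tau$ of $\fV$ has a dual graph with slopes, and a set $U_+$ of vertices of nonzero height. Its cone is the product of a cone of heights and one ray for each edge of slope $0$. The codimension of the stratum is the dimension of this cone. It is at least $|U_+|$, since each equality of heights comes from an edge of slope $0$. If there is no such edge, the cone is an order cone in $\mathbb R_{\geq0}^{U_+}$ and the codimension is $|U_+|$.

Suppose the markings include $q\ge1$ disjoint pairs $e=(e_+,e_-)$, and let $B$ be a set of other markings. Let $\fQ\subset\fV$ be the locus where $s_{v_i}=0$ for all paired markings and all $i\in B$. On the modification $\wt\fV$ which orders each pair of heights, put $h_e=\min(v_{e_+},v_{e_-})$, and define
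\[
\zeta=\varpi_*\Big(\prod_eh_e\prod_{i\in B}v_i\cdot[\wt\fV]\Big)\in A_*(\fQ).
\]

\begin{lemma}\label{cycle}
We have $\zeta=\sum_\tau P_\tau\cap[\overline\fV_\tau]$, where $P_\tau$ is a polynomial of degree at most $q+|B|$ in the classes $c_1\OO(v_i)$. Each stratum in the sum lies in $\fQ$ and has no edge of slope $0$. Moreover the pairs, viewed as edges joining the vertices which carry them, contain a cycle, possibly a loop.
\end{lemma}
\begin{proof}
Intersect with the $h_e$ one at a time. Consider the closure of a stratum of $\wt\fV$ with no edge of slope $0$.

If $h_e$ vanishes on its cone, the intersection is proper. It is a combination of strata of one higher codimension, on whose cones $h_e\ne0$. These have no edge of slope $0$: otherwise the new ray would be the length of that edge, whereas $h_e$ depends only on heights.

If $h_e$ does not vanish on the cone, we must multiply by $c_1\OO(h_e)$. Say $h_e=v_{e_+}$ on the cone. Then $c_1\OO(h_e)$ is $c_1\OO(v_{e_+})$ minus the effective divisor $v_{e_+}-h_e$, and the previous case applies to that divisor.

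After $q$ steps all strata have codimension at most $q$, and all paired markings have nonzero height. Under $\varpi_*$ a stratum goes to zero or to a multiple of a stratum of the same codimension. For the latter $|U_+|\le q$. A graph with $q$ edges and at most $q$ vertices contains a cycle.

Now intersect with $v_i$ for $i\in B$. If $v_i\ne0$ on the cone, this multiplies by $c_1\OO(v_i)$. Otherwise we get strata, again with no edge of slope $0$, whose cones have the old cone as the facet $v_i=0$. Such a stratum has exactly one more vertex of nonzero height, namely the one carrying $i$. The other vertices of nonzero height correspond to the old ones, so the cycle persists.
\end{proof}

Give the pair $e$, of index $r_e$, the contacts $(m_e,-m_e)$. Fix the other contacts, and suppose they are negative only on $B$. Let $\fS^\circ\subset\fS$ be the locus where the section vanishes at the paired markings and at those of nonzero contact. Formula \eqref{pair} defines finite maps $\varrho_\bm:\fQ\to\fS^\circ$. Their source and target do not depend on $\bm$.

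\begin{lemma}\label{poly}
Let $\tau$ occur in Lemma~\ref{cycle}, and orient a cycle of pairs. Put $\lambda_e=\pm r_e$ on the cycle, according to the orientation, and $\lambda_e=0$ off it. Then
\[
j\longmapsto(\varrho_{\bm+j\lambda})_*\big(P_\tau\cap[\overline\fV_\tau]\big)
\]
is a polynomial on $\Z$. Its degree is bounded in terms of the number of markings and the largest genus of a vertex.
\end{lemma}
\begin{proof}
Let $(N,s)$ be the universal pair. Then $\OO(v_i)$ is the pull-back of $N|_{\Sigma_i}\otimes L_i^{m_i}$, whose Chern class is linear in $m_i$. So we may take $P_\tau=1$.

Let $\fS_\tau$ classify points of $\fS^\circ$ whose curve is glued from curves $C_u$ according to the graph of $\tau$, with $s=0$ on $C_u$ for $u\in U_+$. It is proper over $\fS^\circ$. Every edge has an end in $U_+$, so the gluing of $N$ at each edge is unconstrained. Thus $\fS_\tau$ is a torsor under a torus, with one factor per edge, over an open and closed part of
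\[
\fS_0\times\prod_{u\in U_+}\Pic_u .
\]
Here $\fS_0$ parametrizes the data on the curves of height $0$.

Let $Z_\bm\subset\fS_\tau$ be the locus where each $C_u$ is smooth, $N|_{C_u}\cong\OO(\sum m_x\Sigma_x)$, and $s$ is the canonical section on the curves of height $0$. The sum runs over the markings and half-edges at $u$. This locus is irreducible of dimension $\dim\fM-|U_+|=\dim\fV_\tau$, and its image contains $\varrho_\bm(\fV_\tau)$. So $(\varrho_\bm)_*[\overline\fV_\tau]$ is a rational multiple of the push-forward of $[\overline Z_\bm]$. The multiple is independent of $\bm$. Indeed $s$ vanishes near the paired markings, so twisting $N$ there identifies these loci and maps for different $\bm$.

The cycle $[\overline Z_\bm]$ is the flat pull-back of the product of a fixed cycle on $\fS_0$ and the cycles $\DR$ of the appendix on the stacks $\Pic_u$. Adding $\lambda$ to $\bm$ preserves the ages and the degree at every vertex. Proposition~\ref{DRtw} now gives the claim.
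\end{proof}

\section{Proofs of Theorems}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\gl_p$ glue $p$ ordered pairs of markings. For a kernel $V$ define a class on $M$ by
\[
\Exp(V)=\sum_p\frac1{2^p\,p!}\,\gl_{p*}\prod_{e=1}^pr_e^2\,V_{\nu_e}(\ops_{e_+},\ops_{e_-}).
\]
Apply Proposition~\ref{glue} $p$ times, each time including the earlier diagonals in $\alpha$. This shows that \eqref{ext} is the potential twisted by $\Exp(V)$. Since $M$ is of finite type, the sums over sectors are finite. Write $\D_b(t\mid V)$ for the potential twisted by $e^{\kappa(b)}\Exp(V)$.

\emph{The nodal classes.} On a stratum with $p$ chosen nodes, $\delta(c)$ either chooses a new node or repeats an old one. In the second case it contributes the excess factor $-(z+w)c$. Hence $\delta(c)\Exp(V)$ is the derivative of $\Exp(V)$ in the direction $c\,(1-(z+w)V)$. The integral curve from $V=0$ is $(1-e^{-\lambda(z+w)c})/(z+w)$. So $e^{\delta(c)}=\Exp(V)$ for the kernel in the theorem, and
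\begin{equation}\label{step1}
\D_\Theta(t)=\D_b(e^at\mid V).
\end{equation}

\emph{An extra marking.} Let $V$ be arbitrary again. Put $I=\prod_{i\le n}t(\ops_i)\cdot\Exp(V)$ on $M$, and let $I^+$ be the same expression on $M^+$. The latter is pulled back from $\mathcal U$, because the sectors of the nodes of an inserted sphere are determined by the old curve. We claim that for $\varphi\in H^{even}(\X)[[z]]$,
\begin{equation}\label{push}
\pi_*\big(\varphi(\ops_{n+1})\,I^+\big)=\kappa(\varphi)\,I+\nabla_{(t',V')}I,
\end{equation}
where
\[
t'=\varphi(0)\big([t/z]_++t(0)V(z,0)\big),\qquad V'=\varphi(0)\big([V/z]_++[V/w]_++V(z,0)V(0,w)\big).
\]

To see this, cut the $(n+1)$-pointed curve at the $p$ chosen nodes. Suppose first that the inserted sphere, if any, does not become a connected component. These configurations form the cut universal curve over the space of old curves with $p$ chosen nodes. At each of its $n+2p$ old markings, $\ops$ differs from $\pi^*\ops$ by the divisor of that marking, on which $\ops$ and $\ops_{n+1}$ vanish. This gives $\kappa(\varphi)I$ and the terms $[\ ]_+$.

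Otherwise all nodes of the sphere are chosen. If the sphere sits at a marking, we get $\varphi(0)t(0)V(z,0)$. If it sits at a node, we get $\varphi(0)V(z,0)V(0,w)$. The multiplicities are $1$, as one sees on coarse curves. This proves \eqref{push}.

By Proposition~\ref{forget}, formula \eqref{push} computes integrals over $[M^+]$. We also use the standard relation
\[
\pi^*\kappa(b)=\kappa(b)-b'(\ops_{n+1}),\qquad b'=[b/z]_+ ,
\]
which is pulled back from the space of underlying stable maps.

\emph{The constant term of $b$.} Apply \eqref{push} with $\varphi=\gamma$, in the presence of $e^{\lambda\kappa(\gamma)}$. The only spaces $M^+$ not covered by Proposition~\ref{forget} are those of types $(0,3,0)$ and $(1,1,0)$. On them $\kappa(\gamma)=0$, and they give the three scalar terms of $\mathsf L_\gamma$. So $\partial_\lambda\D_{\lambda\gamma}=\mathsf L_\gamma\D_{\lambda\gamma}$, and
\begin{equation}\label{step2}
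\D_\gamma=e^{\mathsf L_\gamma}\D .
\end{equation}

\emph{The rest of $b$.} Here we follow \cite[\S4]{To}. Put $b_\lambda=\gamma+\lambda zb'$. Insert $zb'e^{-\lambda b'}$ at the extra marking, in the presence of $e^{\kappa(b_\lambda)}$. By the relation for $\pi^*\kappa$, and by \eqref{push} with $\varphi=zb'$, the effect is to insert $\kappa(zb')$.

This insertion is divisible by $z$. So the type $(0,3,0)$ contributes nothing, and $(1,1,0)$ contributes a constant independent of $V$. Up to that constant, $\partial_\lambda\log\D_{b_\lambda}$ is the derivative of $\log\D_{b_\lambda}$ in the direction $zb'e^{-\lambda b'}$. Since $\int_0^1zb'e^{-\lambda b'}d\lambda=T$, we get
\begin{equation}\label{step3}
\D_b(t\mid V)=K\cdot\D_\gamma(t+T\mid V)
\end{equation}
for a constant $K$. At $t=V=Q=0$ the genus $1$ part of the logarithm of the left side is zero, which determines $K$. Combining \eqref{step1}, \eqref{step2} and \eqref{step3} proves the theorem.
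\end{proof}

\begin{proof}[Proof of Theorem~\ref{smooth}]
The series formed with $\Dl$ is a Laurent polynomial, by Proposition~\ref{glue}. Substitute $\Dl=\Delta-\Xi$ from \eqref{blow} and expand. It suffices to show that the series is null whenever a nonempty set $J$ of pairs receives $\Xi$ and the other pairs receive $\Delta$.

Fix the contacts of the pairs outside $J$. Let $B$ be the set of markings of negative contact outside the pairs of $J$. The insertion $\Xi$ is $h_e$ times the K\"unneth class of the diagonal of $\Y_{\mu_e}$. So the correlator is
\[
\int\Omega'\cap\epsilon_0^!\,(\varrho_\bm)_*\zeta ,
\]
with $\zeta$ as in Lemma~\ref{cycle}. Here $\Omega'$ is a cohomology class on $\X_{g,n+2p,d}\times_\fS\fS^\circ$ which does not depend on the $m_e$ with $e\in J$.

By Lemmas~\ref{cycle} and~\ref{poly}, the correlator is a sum over strata $\tau$ of functions of $\bm$, each polynomial along some direction $\lambda$. For any given $\bm$ the sum is finite, by Lemma~\ref{finite}. The direction lies in the finite set $\Lambda$ of nonzero vectors supported on $J$ with entries in $\{0,\pm r_e\}$. The degrees are less than some $l$ independent of all contacts, because the space of underlying stable maps has finite type. Therefore
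\[
\prod_{\lambda\in\Lambda}(1-\xi^\lambda)^l
\]
annihilates the series. This proves the first assertion.

The class $\kappa(\gamma)$ is the same for a curve and for its cut. So the first assertion, with $\Omega=e^{\kappa(\gamma)}$, gives $\D_\gamma(t\mid V)=e^{\frac\hbar2\partial_V}\D_\gamma(t\mid0)$, with finite parts understood. By \eqref{step2}, $\D_\gamma(t\mid0)=e^{\widehat\gamma}\D(t)$. Now \eqref{verbatim} follows from Theorem~\ref{main}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{false}]
Take $g=d=0$ and six markings with insertion $1$ and contacts
\[
(-3,0),\quad(0,-3),\quad(2,2),\quad(-2,0),\quad(0,-2),\quad(3,3).
\]
Twist by $\exp(s\,ch_1\pi_*\OO_{\mathcal Z_\nu})$ with $\nu=(1,1)$, and consider the coefficient of $s$. Write $D_I$ for the boundary divisors of $\overline M_{0,6}$. The only one with slope $\pm(1,1)$ is $D=D_{456}$. So the right side of \eqref{verbatim} is a product of two four-point invariants. The factor with markings $4,5,6$ and contact $(-1,-1)$ has virtual dimension $2-3+4-4=-1$. Thus the right side is $0$.

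For the left side, all maps are constant at $\Y_1\cap\Y_2$, and $\epsilon_0$ is smooth. Let $\fV_0\subset\fV$ be the open substack where the curve is stable and \eqref{pair} has multidegree $0$. Then $[M]$ is the refined product $v_1^1v_4^1v_2^2v_5^2$ on the $\Gm^2$-torsor over $\fV_0$ which trivializes \eqref{pair}.

On $\fV_0$ the slopes are determined by balancing. In each coordinate, balancing also shows that every vertex is joined to a negative marking by a path of nonincreasing height. Write
\[
v_4^1-v_1^1=P_1-N_1,\qquad v_5^2-v_2^2=P_2-N_2,
\]
where $P_j,N_j$ are effective boundary divisors without common components. Let $\varpi:\wt M\to\overline M_{0,6}$ be the normalized blow-up of the two subschemes $P_j\cap N_j$, with exceptional divisors $e_j=\min(P_j,N_j)$.

After this modification, the minima $\min(v_1^1,v_4^1)$ and $\min(v_2^2,v_5^2)$ are free parameters. The torsor becomes a rank $2$ vector bundle over $\wt M$, whose zero section is cut out by these minima. Since $vv'=\min(v,v')\max(v,v')$, the class $[M]$ is the push-forward of
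\[
\max(v_1^1,v_4^1)\max(v_2^2,v_5^2)=(P_1-3\psi_1-e_1)(P_2-3\psi_2-e_2).
\]
Its image in $\overline M_{0,6}$ is $(P_1-3\psi_1)(P_2-3\psi_2)+\varpi_*(e_1e_2)$. We intersect this with $D\cong\PP^1\times\PP^1$, whose normal bundle is $\OO(-1,-1)$. Near $D$,
\[
P_1=D+3D_{12}+D_{13}+D_{46},\qquad P_2=D+3D_{12}+D_{23}+D_{56},\qquad N_1=N_2=2D_{45}.
\]
Both $P_j-3\psi_j$ have degree $-1+3+1-3=0$ on the first ruling of $D$, so their product vanishes on $D$.

The class $-\varpi_*(e_1e_2)$ is the sum of the common components of the two centres, with their mixed multiplicities. Two of these meet $D$. One is $D\cap D_{45}$, with ideal $(x,y^2)$ and intersection number $-1$. The other is $D_{12}\cap D_{45}$, with ideal $(x^3,y^2)$ and intersection number $1$. So the left side is $-(2\cdot(-1)+6\cdot1)=-4$.
\end{proof}

\section{Applications}

Let $\mathbb E$ be the Hodge bundle. Take $E=\OO$ in Remark~\ref{dict} and differentiate Theorem~\ref{main} in $s_{2l-1}$. This extends the formula of Faber and Pandharipande \cite{FP} to pairs.

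\begin{corollary}
Up to an additive constant times $\D$, the insertion of $\frac{(2l)!}{B_{2l}}ch_{2l-1}(\mathbb E)$ in $\D$ is the derivative of $\D(t\mid V)$ at $V=0$ in the direction
\[
\dot t=-z^{2l-1}(t-z\mathbf 1),\qquad \dot V=\frac{z^{2l-1}+w^{2l-1}}{z+w}.
\]
\end{corollary}

Finite parts are needed already for $l=1$ and constant maps. For a smooth divisor $Y$ in a manifold $X$,
\[
\sum_m\xi^m\langle\mathbf 1,\Delta_m\rangle_{0,3,0}=\chi(X)+\chi(Y)\sum_{m\ne0}\xi^m .
\]
This diverges at $\xi=1$ if $\chi(Y)\neq0$. Its finite part is $\chi(X\setminus Y)$.

We also obtain a logarithmic analogue of the quantum Hirzebruch--Riemann--Roch theorem of \cite{Co} and \cite[\S5]{To}. For a manifold target, the logarithmic virtual tangent bundle is
\[
\pi_*ev^*_{n+1}(\mathcal T-1)-\pi_*(L_{n+1}^{-1}-1).
\]
Let $Td$ be the multiplicative class with series $x/u(x)$. Let $R$, $\gamma$ and $V$ be the data of type $\mathcal A$ for $Td$ and $E=\mathcal T-1$. The second summand is of type $\mathcal B$, and it multiplies $e^{-[b/z]_+}$ by $-u(-z)/z$.

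\begin{corollary}
The potential twisted by $Td$ of the logarithmic virtual tangent bundle is
\[
K\cdot\big(e^{\mathsf L_\gamma}\D\big)\big(z\mathbf 1+e^{-R}(t+u(-z)\mathbf 1)\mid V\big).
\]
\end{corollary}

\appendix
\section{The double ramification cycle for twisted curves}

Let $\Pic$ be the stack of line bundles of a fixed degree on connected prestable curves of genus $g$ with $n\ge1$ markings. For $a\in\Z^n$ of that degree, let $\DR(a)$ be the closure of the locus where the curve is smooth and the bundle is $\OO(\sum a_ix_i)$. It has codimension $g$.

We use the following result. Pixton's formula for this class is proved in \cite{BHPSS}, and the polynomiality of its coefficients in \cite{Pi,Sp}.

\begin{theorem}\label{DR}
The class $[\DR(a)]$ is a locally finite combination of classes independent of $a$. The coefficients are polynomials in $a$, of degree bounded in terms of $g$.
\end{theorem}

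For twisted curves define $\DR(m)\subset\Pic^{tw}$ in the same way, using $\OO(\sum m_i\Sigma_i)$.

\begin{proposition}\label{DRtw}
Theorem~\ref{DR} holds for $\DR(m)$ when the residues $m_i\bmod r_i$ and the degree are fixed.
\end{proposition}
\begin{proof}
The direct image of a line bundle on the coarse curve is a flat family of torsion-free sheaves of rank $1$. Projectivizing it gives a prestable curve with a line bundle \cite{EP}. This inserts a sphere of degree $1$ at each node whose stabilizer acts nontrivially. We obtain a map $\sigma:\Pic^{tw}\to\Pic$. It is \'etale over smooth curves, and there $\DR(m)$ is the preimage of $\DR(a)$, where $a_i=\lfloor m_i/r_i\rfloor$. It suffices to prove $\sigma^*[\DR(a)]=[\DR(m)]$. For this we show that the preimage has codimension greater than $g$ over the boundary.

Consider a stratum of $\Pic^{tw}$ with $e\ge1$ nodes, $b$ of which acquire spheres. It maps to a stratum with $e+b$ nodes. The fibres are equidimensional, because $\mathrm{Pic}^0$ of the coarse curve acts transitively on the bundles on both sides.

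By Lemma~\ref{finite}, $\DR(a)$ is the finite image of the closure of the divisor in $\fV$ of smooth curves with nonzero height. So it is covered by images of strata $\fV_\tau$ with all heights nonzero. Such an image has codimension $g+\operatorname{codim}\fV_\tau-1$ in $\Pic$. Its preimage in our stratum has codimension $g+\operatorname{codim}\fV_\tau-1-b$ in $\Pic^{tw}$. We therefore need $\operatorname{codim}\fV_\tau\ge b+2$.

If $b=0$, this holds because the curve is singular. If $b>0$, the two outgoing slopes of an inserted sphere add up to $1$. One is positive and the other is not, so the two neighbours of the sphere have different heights and are distinct vertices. The graph thus has at least $b+2$ vertices, and $\operatorname{codim}\fV_\tau\ge|U_+|\ge b+2$.
\end{proof}

\end{document}
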